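# Load Balancing Games Without Short Improvement Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study load balancing games, in which each weighted job selects one of the machines available to it and pays the load of that machine. All improvement paths in these games are finite. Short ones are known to exist when the jobs have equal weights, and when the machines are identical and available to all jobs. It has been open whether short improvement paths always exist.

We show that they do not. We construct games with $n$ jobs on identical machines, with at most two machines available to each job, and an initial joint strategy from which *every* improvement path has length $2^{\Omega(n)}$. The bound persists when arbitrary coalitions may deviate, although Nash equilibria of these games can be computed in polynomial time. This settles the question for restricted assignment, for unrelated machines and for weighted singleton congestion games.

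Finally, we prove that it is NP-hard to tell whether the shortest improvement path from a given joint strategy has linear or exponential length.

## 1 Introduction

### 1.1 Background

An *improvement path* is obtained by repeatedly letting one player switch to a better strategy, until nobody can. If the path is finite, it ends in a (pure) Nash equilibrium.

One can ask whether all improvement paths of a game are short, or only whether some short path starts at each joint strategy. The second property is the least one can hope for. If it fails, then no rule for selecting the players, however well informed, makes them converge quickly.

### 1.2 Motivation

Load balancing is a basic model of selfish resource allocation; see [16] for a survey. Two of its features are harmless when taken separately.

- *Restrictions.* If the jobs have their own sets of available machines but equal weights, then all improvement paths have polynomial length [10].
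- *Weights.* If the jobs have arbitrary weights but the machines are identical and available to all, then letting the heaviest dissatisfied job play a best response yields an equilibrium within $n$ steps [5, 6].

When both features are present, on identical machines, an equilibrium can still be computed in polynomial time [7]. That algorithm, however, moves jobs against their interest. We are concerned with the question these results leave open: can the jobs always reach an equilibrium in polynomially many steps of their own?

### 1.3 Related work

Milchtaich [13] proved that short improvement paths exist in singleton congestion games with player-specific costs. Ackermann, Röglin and Vöcking [1] extended this to matroid congestion games. For the weighted version of these games they gave a superpolynomial lower bound on the convergence time of best response dynamics. Exponentially long paths for load balancing appear in [5, 6].

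All these lower bounds concern particular orders of the players, so they do not exclude short paths. Indeed, on identical machines without restrictions even a randomised local search converges quickly [8]. PLS-completeness is known for a scheduling problem with a much larger neighbourhood, in which many jobs are relocated at once [4].

Lower bounds for *all* paths are known for other local search problems, among them Max-Cut on graphs of degree four [14, 12] and sparse constraint satisfaction [9, 11]. The closest to ours is due to Michel and Scott [12]. Each of their gadgets makes the next one run three times, through three alternating couplings, and waits for it through light edges. Our construction follows the same pattern.

Their gadgets use a separate signed weight for each interacting pair. In contrast, a job has a single weight, harms everybody on its machine, and in our games observes only two loads. Moreover, by [7] no PLS-complete problem reduces to our games unless all PLS problems are solvable in polynomial time.

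### 1.4 Our contributions

Our construction resembles a structure in the analysis of coordination games by Apt, Simon and Wojtczak [3]. They view an open chain of cycles as a sequence of small games, each of which perceives its neighbours only as bonuses, and compose improvement paths of these games. Repairing one component can destabilise its neighbour. In their games a progress measure bounds the resulting movement back and forth.

Our load balancing games also have a chain architecture, with offsets of machines comparable to bonuses. Here the movement back and forth can be made compulsory. Each component of our chain contains three bits around which a conflict rotates, much as in the triangle without a Nash equilibrium of [3]. Every step of the rotation destabilises the rest of the chain and has to wait until it is repaired.

The main difficulty is to make heavy jobs wait for much lighter ones, three times in a row and through a single machine. We achieve it with jobs that act as majority elements, in the manner of the asynchronous circuits of [15].

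Table 1 summarises the situation. Our exponent is optimal up to a constant factor, since with two strategies per job there are at most $2^n$ joint strategies.

| Jobs and machines | Shortest improvement path, worst case |
|---|---|
| equal weights, restrictions | polynomial [10] |
| equal weights, player-specific costs | polynomial [13] |
| weights, identical machines, no restrictions | at most $n$ [5, 6] |
| weights, identical machines, at most two per job | $2^{\Theta(n)}$, also for coalitions (Cor. 9) |
| unrelated machines | $2^{\Omega(n)}$, also for coalitions (Cor. 9) |

*Table 1: Known and new bounds.*

We do not resolve the special case of machines with different speeds and no restrictions, which is recorded as open in [16].

### 1.5 Structure of the paper

Sections 2 and 3 contain the definitions. The chain is constructed in Section 4 and its improvement paths are determined in Section 5. Section 6 establishes the hardness result and Section 7 lists open problems. One calculation is deferred to the appendix.

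## 2 Preliminaries

We consider finite strategic games in which the players minimise costs. A passage from a joint strategy $\sigma$ to a joint strategy $\sigma'\neq\sigma$ is a ***profitable deviation*** if each player who changes strategy has a strictly lower cost in $\sigma'$ than in $\sigma$. We say that these players ***move***.

A joint strategy is a ***strong equilibrium*** if it admits no profitable deviation. It is a ***Nash equilibrium*** if it admits none in which a single player moves.

Following [3], a ***c-improvement path*** is a maximal sequence of consecutive profitable deviations. An ***improvement path*** is a maximal sequence of consecutive profitable deviations by single players. The ***length*** of a path is the number of its deviations. A finite path of either kind ends in a Nash equilibrium.

We write $\operatorname{maj}$ for the majority of three bits.

## 3 Load balancing games

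In a ***load balancing game with restricted assignment*** the players are ***jobs***. Each has a positive integer weight and a non-empty set of available ***machines***, which are its strategies. The ***load*** of a machine is the total weight of the jobs on it. The cost of a job is the load of its machine. In these games all c-improvement paths are finite [2].

It is convenient to let each machine have an ***offset***, a possibly negative integer that is added to its load. This does not increase the expressive power.

**Lemma 1.** *Offsets can be eliminated without changing the profitable deviations, by adding for each machine one job that can use only this machine.*

*Proof.* Adding the same constant to all offsets affects no comparison of costs, so we can make them positive. Then replace each offset by a job of that weight. The new jobs cannot move. ∎

Restrictions allow the arrival of a job to lower the load of a machine.

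**Example 2.** Let the machines $I$ and $Z$ have offsets $-4$ and $-3$, and let a job $g$ of weight $6$ choose between them. It prefers $I$, where it pays $2$ instead of $3$. If a job $u$ of weight $2$ arrives on $I$, then $g$ moves to $Z$ and the load of $I$ becomes $-2$. When $u$ leaves, $g$ returns. Throughout, the load of $I$ is positive exactly when $g$ is on $I$. So jobs that react to the sign of this load receive the negation of the presence of $u$. ∎

## 4 Open chains of stages

Fix $K\ge1$ and $\rho\in\{0,1\}$. We define a game $\mathcal G_K(\rho)$ with offsets. It consists of the ***stages*** $0,1,\dots,K$. Stage $k\ge1$ has three ***links*** $(k,1),(k,2),(k,3)$. Stage $0$ has a single ***short link*** $(0,1)$. The ***scale*** of the link $(k,i)$ is
$$w=64^{3k+2-i}.$$

Each stage $k$ has an input machine $R_k$. Put $\pi_k=64^{3k+2}$. The offset of $R_k$ is $-\frac32\pi_k$ for $k<K$, and the offset of $R_K$ is $(\rho-\frac12)\pi_K$.

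Each link has an output machine $B$. Its input machine $P$ is $R_k$ if it is the first link of stage $k$, and otherwise the machine $B$ of the preceding link. For a link of stage $k\ge1$ we denote by $X$ the machine $B$ of the last link of stage $k-1$, and by $\varphi$ the scale of that last link. Thus
$$64\le\varphi\le w/64\qquad\text{and}\qquad\pi_{k-1}\le w. \tag{1}$$

A link of stage $k\ge 1$ has six machines of its own:

| machine | $I$ | $Z$ | $A$ | $V$ | $H$ | $B$ |
|---|---|---|---|---|---|---|
| offset | $-16w$ | $-12w$ | $3-\varphi/2$ | $6-\varphi/2-w$ | $-w$ | $-w/2$ |

It has nine jobs. Each has two available machines, called its positions $0$ and $1$:

| job | $u$ | $g$ | $e$ | $d$ | $p$ | $s$ | $f$ | $m$ | $c$ |
|---|---|---|---|---|---|---|---|---|---|
| weight | $8w$ | $24w$ | $2$ | $w$ | $\pi_{k-1}$ | $4$ | $\varphi$ | $w$ | $w$ |
| position 0 | $I$ | $Z$ | $I$ | $I$ | $I$ | $A$ | $V$ | $H$ | $V$ |
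| position 1 | $P$ | $I$ | $A$ | $H$ | $R_{k-1}$ | $X$ | $A$ | $V$ | $B$ |

The short link has only the machines $I,Z,B$ and the jobs $u,g,c$. They are defined as above, except that position $0$ of $c$ is $I$.

From now on the name of a job also denotes its position, which is a bit. With a link we associate three more quantities.

- The ***input bit*** $r$ is $\rho$ for the link $(K,1)$. For the first link of stage $k<K$ it is the majority of the three bits $p$ of stage $k+1$. For any other link it is the bit $c$ of the preceding link.
- For $k\ge1$, the bit $x$ is the bit $c$ of the last link of stage $k-1$.
- For $k\ge1$, the number $N$ is the sum of the bits $s$ of the *other* two links of stage $k$.

The profitable deviations have the following description. Primes refer to the joint strategy after the deviation.

**Lemma 3.** *A deviation in $\mathcal G_K(\rho)$ is profitable if and only if each job that moves satisfies its rule below. The job $c$ of the short link has the same rule as $e,d,p$.*

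| job | move from 0 to 1 | move from 1 to 0 |
|---|---|---|
| $u$ | $r'=0$ | $r=1$ |
| $g$ | $u'=1$ | $u=0$ |
| $e,d,p$ | $g=1$ | $g'=0$ |
| $s$ | $\varphi(f-x')+2e+3>4N'$ | $\varphi(f'-x)+2e'+3<4N$ |
| $f$ | $\operatorname{maj}(m,1-c,s')=1$ | $\operatorname{maj}(m',1-c',s)=0$ |
| $m$ | $\operatorname{maj}(d,c',f')=1$ | $\operatorname{maj}(d',c,f)=0$ |
| $c$ | $m=1$ | $m'=0$ |

The proof compares the loads directly and is given in the appendix.

In the initial joint strategy $\sigma_0$ all jobs of the link $(k,i)$ are in position $(K-k+i)\bmod 2$.

Informally, a link is at rest when all its bits equal $1-r$. When $r$ changes, the jobs $u$ and $g$ move, followed by $e$, $d$ and $p$. The move of $p$ changes the input bit of the stage below. The job $s$ can move only after that whole stage has reacted and changed $x$. Then $f$, $m$ and $c$ move, and the next link starts. So one run of a stage requires three runs of the stage below.

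The three links take turns because of the following rotation.

**Lemma 4.** *Let $t_1\ge t_2\ge t_3\ge t_1-1$ be non-negative integers with sum $t$. Start with the bits $(y,1-y,y)$ and flip the $i$th one $t_i$ times. The resulting bits are not all equal and their majority is $(y+t)\bmod 2$. Both the bit number $(t\bmod 3)+1$ and its cyclic predecessor equal this majority.*

*Proof.* For $t=0,1,2$ the bits are $(y,1-y,y)$, $(1-y,1-y,y)$ and $(1-y,y,y)$. Increasing $t$ by $3$ complements all three bits. ∎

## 5 Improvement paths and strong equilibria

We now show that neither single jobs nor coalitions can depart from the order just described.

Consider a finite sequence of consecutive profitable deviations that starts at $\sigma_0$. The ***counter*** $\#j$ of a job $j$ is the number of times it has moved. We also use the following counts.

- $\alpha_K=\rho$, and for $k<K$, $\alpha_k$ is the sum of the three counters $\#p$ of stage $k+1$.
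- $\beta_k$ is the counter $\#c$ of the last link of stage $k$.
- For $k\ge1$, $\gamma_k$ is the sum of the three counters $\#s$ of stage $k$.

For the first link of stage $k$ put $\#r=\alpha_k$. For any other link let $\#r$ be the counter $\#c$ of the preceding link.

We call the sequence ***orderly*** if at its end two conditions hold.

**(O1)** In the short link $\#r\ge\#u\ge\#g\ge\#c$. In every other link
$$\#r\ge\#u\ge\#g\ge\max(\#e,\#d,\#p),\qquad \min(\#e,\#p)\ge\#s\ge\#f\ge\#m\ge\#c,\qquad \#d\ge\#m.$$

**(O2)** $\beta_{k-1}\ge\gamma_k$ for $1\le k\le K$.

By (O1) all counters of stage $k$ lie between $\beta_k$ and $\alpha_k$. In stage $k\ge1$ we call the link number $(\gamma_k\bmod 3)+1$ ***due***.

**Lemma 5.** *At the end of an orderly sequence $\alpha_k\le\beta_k+1$ for all $k$. Two jobs of a link have equal bits if and only if they have equal counters, and $r\ne u$ if and only if $\#r=\#u$. Moreover, in each stage $k\ge1$:*

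*(i) The three bits $s$ are not all equal. In the due link $N=1$ and $f=s$.*

*(ii) In the links that are not due, $\#u=\#s$.*

*(iii) In the due link, $x=s$ if and only if $\beta_{k-1}-\gamma_k$ is odd.*

*(iv) If $f\neq s$ in some link, then $x=f$ in this link and $\#u=\#s$ in all three links.*

*(v) If $m\ne c$ in some link, then $\#u=\#d=\#f=\#m$ in this link.*

*Proof.* We proceed by downward induction on $k$. Clearly $\alpha_K\le\beta_K+1$. Suppose that $\alpha_k\le\beta_k+1$ and put $b=\beta_k$. Then all counters of stage $k$ are $b$ or $b+1$. The jobs of a link start with equal bits, so their bits are equal exactly when their counters are. Together with (O1) this also yields (v).

Call a link *active* if $\#r>\#c$. At most one link of the stage is active. The links before it have all counters equal to $b+1$ and the links after it have all counters equal to $b$. If no link is active, all counters equal $b$.

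Let $k\ge1$ and let $y$ be the initial bit of the link $(k,1)$. By the previous paragraph Lemma 4 applies both to the three counters $\#s$ and to the three counters $\#p$. So the bits $s$ are not all equal, and in the due link $s$ equals their majority $(y+\gamma_k)\bmod 2$. Hence $N=1$ in that link. Further, $x=(1+y+\beta_{k-1})\bmod 2$, which proves (iii).

If no link is active, the rest of (i), (ii) and (iv) is immediate. Otherwise let link $i$ be active.

- If $\#s=b$ in link $i$, then $\gamma_k=3b+i-1$, so link $i$ is due. In it $\#f=b$, so $f=s$ in all links.
- If $\#s=b+1$ in link $i$, then $\gamma_k=3b+i$, so link $i$ is the cyclic predecessor of the due link. Now $\#u=\#s$ in all links. Hence $\gamma_k\le\beta_{k-1}\le\alpha_{k-1}\le\gamma_k$. By (iii) and Lemma 4 the bit $x$ differs from the bit $s$ of link $i$, which is the only link where $f\ne s$ is possible.

This proves (i), (ii) and (iv). By (ii) the three counters $\#u$ sum to at most $\gamma_k+1$. So $\alpha_{k-1}\le\gamma_k+1\le\beta_{k-1}+1$, which completes the induction.

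Finally, in each link $r+u\equiv1+\#r+\#u\pmod 2$. For the first link of stage $k<K$ this follows from Lemma 4 applied to the bits $p$ of stage $k+1$. For the other links it follows from the definition of $\sigma_0$. Since $\#r-\#u\in\{0,1\}$, we get the claim about $r$ and $u$. ∎

The next lemma is the core of the argument.

**Lemma 6.** *Every finite sequence of consecutive profitable deviations that starts at $\sigma_0$ is orderly.*

*Proof.* The empty sequence is orderly. Extend an orderly sequence by one profitable deviation. Primes denote the values after it, and (i)–(v) refer to Lemma 5 applied before it. Counters never decrease, so we only need to check the upper bounds on the counters of the jobs that move.

We use repeatedly the following fact. Let $h$ and $j$ be jobs of one link with $\#h\ge\#j$. If $h\neq j$ or $h'\ne j$, then $\#h'\ge\#j+1\ge\#j'$.

*Step 1: the jobs $u,g,e,d,p,c$.* The rule of each of these jobs mentions a single bit, and (O1) bounds the counter of the job by the counter of that bit. Suppose the two counters are equal and the latter does not increase. Then that bit does not change, and by Lemma 5 the rule forbids the move. So these bounds are preserved.

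In addition,
$$\max(\#e',\#d',\#p')\le\#u. \tag{2}$$
Indeed, suppose that $\#e=\#u$, so that $u=g=e$. If these bits are $0$, then $e$ cannot move. If they are $1$, then $g$ cannot move, so $g'=1$ and again $e$ cannot move. The same argument applies to $d$ and $p$.

*Step 2: the job $m$.* We claim that $m$ moves to $1$ only if $d=f'=1$, and to $0$ only if $d'=f=0$. This implies $\min(\#d',\#f')\ge\#m'$.

Suppose first that $m\ne c$. By (v) and (2) we have $d'=d=f=m$. If $m=1$, then $\operatorname{maj}(d',c,f)=1$, so $m$ does not move. If $m=0$, then $c=1$ and the rule of $f$ gives $f'=0$. So $\operatorname{maj}(d,c',f')=0$ and again $m$ does not move.

If $m=c=0$, then the rule of $c$ gives $c'=0$, so a move of $m$ requires $d=f'=1$. If $m=c=1$, a move of $m$ requires $d'=f=0$.

*Step 3: the job $f$.* We claim that $f$ moves to $1$ only if $s'=1$, and to $0$ only if $s=0$. This implies $\#s'\ge\#f'$.

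If $f$ moves to $1$ while $s'=0$, then $m=1$ and $c=0$. By (v) we get $f=1$, a contradiction.

If $f$ moves to $0$ while $s=1$, then $m'=0$ and $c'=1$. Since $f=1$, Step 2 shows that $m$ did not move to $0$. So $m=0$, and the rule of $c$ shows that $c=1$. By (v) we get $f=0$, a contradiction.

*Step 4: the jobs $s$.* We treat the stages in increasing order. So when dealing with stage $k\ge1$ we know that (O1) holds in stage $k-1$ after the deviation. Together with (2) this gives
$$\beta'_{k-1}\le\alpha'_{k-1}\le\textstyle\sum\#u, \tag{3}$$
where the sum is over the links of stage $k$.

If $f\ne s$ in some link, then by (iv) this sum equals $\gamma_k\le\beta_{k-1}$, so $x$ does not change. Thus
$$f\ne s\quad\text{implies}\quad x'=x=f. \tag{4}$$

**Case 1.** A job $s$ moves from $1$ to $0$.

If $f=1$, then $f'=1$ by Step 3. If $f=0$, then $x=0$ by (4). So $f'\ge x$. Also $N\le1$ by (i). The rule of $s$ now forces $f'=x$, $e'=0$ and $N=1$.

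Since $e'\ne s$, we get $\#u\ge\#e'>\#s$ from (2). By (ii) the link is due. So $f=s=1$ by (i), and hence $x=f'=1=s$. By (iii), $\beta_{k-1}\ge\gamma_k+1$.

**Case 2.** A job $s$ moves from $0$ to $1$.

By (4) we have $f\le x'$. By (i) we have $N\ge1$. According to Case 1 at most one job $s$ leaves $X$, and only if another one is there. Hence $N'\ge1$. The rule of $s$ now forces $f=x'$ and $e=1$.

Since $e\ne s$, we get $\#u\ge\#e>\#s$, so the link is due. Hence $x'=f=s$. The bit $x$ changes exactly when $\beta_{k-1}$ does, so by (iii) the number $\beta'_{k-1}-\gamma_k$ is odd. Thus $\beta'_{k-1}\ge\gamma_k+1$.

We conclude that only the job $s$ of the due link can move. If it does, then $\#e'\ge\#s'$ and $\beta'_{k-1}\ge\gamma_k+1=\gamma'_k$, so (O2) is preserved. Moreover, by (3) the three counters $\#p'$ sum to at least $\gamma_k+1$. In the two links that are not due, $\#p'\le\#u=\#s$. So in the due link $\#p'\ge\#s+1=\#s'$. Hence (O1) is preserved in stage $k$. ∎

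It remains to show that the process cannot stop early.

**Lemma 7.** *If $\alpha_k>\beta_k$ at the end of an orderly sequence, then its last joint strategy is not a Nash equilibrium.*

*Proof.* We use induction on $k$. Put $b=\beta_k$. Some link of stage $k$ has $\#r=b+1$ and $\#c=b$. Take its first job with counter $b$ in the order $u,g,e,d,p,s,f,m,c$. We apply Lemmata 3 and 5 to a move of this job alone.

If the job is $u$, then $r=u$. If it is $g$, $e$, $d$, $p$ or $c$, then its bit differs from the bit mentioned in its rule. If it is $f$, then $m=c$ and $s\ne f$. If it is $m$, then $d=f\ne m$. In all these cases the move is profitable. In particular the lemma holds for $k=0$.

Suppose that the job is $s$. Then $\#u>\#s$, so the link is due. Also $\#p>\#s$, so $\alpha_{k-1}=\gamma_k+1$. If $\beta_{k-1}=\gamma_k$, we apply the induction hypothesis. Otherwise $\beta_{k-1}=\gamma_k+1$. Then $x=s=f$, $N=1$ and $e\ne s$, so the move of $s$ is profitable. ∎

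We can now prove the main result.

**Theorem 8.** *Consider a sequence of consecutive profitable deviations in $\mathcal G_K(1)$ that leads from $\sigma_0$ to a Nash equilibrium. In it each job of stage $k$ moves exactly $3^{K-k}$ times. Consequently every c-improvement path from $\sigma_0$ has length at least $3^K$, and every improvement path from $\sigma_0$ has length exactly $(33\cdot3^K-27)/2$.*

*In $\mathcal G_K(0)$ the joint strategy $\sigma_0$ is a strong equilibrium.*

*Proof.* By Lemma 6 and (O1), at all times $\alpha_{k-1}\le3\alpha_k$. So all counters of stage $k$ are at most $\rho\,3^{K-k}$. This proves the last claim and shows that all paths from $\sigma_0$ are finite.

Let $\rho=1$. When a Nash equilibrium is reached, $\beta_K=1$ by Lemma 7. By (O2) and (O1) we have $\beta_{k-1}\ge\gamma_k\ge3\beta_k$. So all counters of stage $k$ are at least $3^{K-k}$.

The jobs of stage $0$ move $3^K$ times, which gives the first bound on the length. The total number of moves is $3\cdot3^K+27\sum_{k=1}^K3^{K-k}$, which gives the second. ∎

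On ***unrelated machines*** every job may use every machine, but its weight depends on the machine.

**Corollary 9.** *For every $K\ge 1$ there is a load balancing game with restricted assignment with $n=46K+7$ jobs such that:*

*(i) each job has at most two available machines and a weight of $O(n)$ bits;*

*(ii) from some joint strategy all improvement paths and all c-improvement paths have length at least $3^{(n-7)/46}$.*

*Claim (ii) also holds for weighted singleton congestion games and for load balancing games on unrelated machines.*

*Proof.* The game $\mathcal G_K(1)$ has $27K+3$ jobs and $19K+4$ machines, so it suffices to apply Theorem 8 and Lemma 1. The resulting game is a weighted singleton congestion game in which every delay function is the identity.

For unrelated machines, give each job on each machine not available to it a weight larger than the sum of all original weights. Then no profitable deviation ever puts a job on such a machine. ∎

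## 6 Complexity issues

Since short paths may fail to exist, one would like to recognise when they do. We show that this is hard. As in the NP-hardness proof of [3], we use a badly behaved gadget that a satisfying assignment switches off.

**Theorem 10.** *Given a load balancing game with restricted assignment with $n$ jobs, each with at most two available machines, and a joint strategy $\sigma$, it is NP-hard to distinguish between the following cases:*

*(i) some improvement path from $\sigma$ has length at most $n$;*

*(ii) all improvement paths and all c-improvement paths from $\sigma$ have length at least $3^{(n-7)/51}$.*

*Proof.* We reduce from 3-SAT. Take a formula with $\nu$ variables and $q\ge1$ clauses of three literals each. Put $K=\nu+4q+20$, $D=\pi_K$ and $M=4qD$.

Start with $\mathcal G_K(0)$, in which $R_K$ has offset $-D/2$. Add the following machines:

- $Y_v$ with offset $-16qM$ for each variable $v$;
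- $L_\ell$ with offset $-8qM$ for each literal $\ell$;
- $Q_j$ with offset $-2M-4D$ for each clause $j$;
- $T$ with offset $-2D$.

Then add the jobs below. The joint strategy $\sigma$ extends $\sigma_0$ by placing each of them on its first machine.

| job | weight | first machine | second machine |
|---|---|---|---|
| one for each literal $\ell$ of a variable $v$ | $16qM$ | $L_\ell$ | $Y_v$ |
| one for each occurrence of $\ell$ in a clause $j$ | $M$ | $Q_j$ | $L_\ell$ |
| one for each clause $j$ | $4D$ | $T$ | $Q_j$ |
| the switch | $D$ | $R_K$ | $T$ |

The chain behaves as $\mathcal G_K(1)$ while the switch is on $R_K$, and as $\mathcal G_K(0)$ while it is on $T$. The costs of the new jobs are as follows.

- A literal job pays between $8qM$ and $11qM$ on $L_\ell$. On $Y_v$ it pays $0$ if it is alone and $16qM$ otherwise.
- An occurrence job pays between $-2M$ and $M$ on $Q_j$. On $L_\ell$ it pays at most $-5qM$ if the literal job has left, and more than $8qM$ otherwise.
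- A clause job pays between $2D$ and $M-D$ on $T$. On $Q_j$ it pays at most $0$ if some occurrence job has left, and $M$ otherwise.
- The switch pays between $D/2$ and $5D/8$ on $R_K$. On $T$ it pays $-D$ if all clause jobs have left, and at least $3D$ otherwise.

So a new job can move to its second machine only if the stated condition holds after the deviation. Going through the list from the top we see that no new job ever moves back. In particular, at most one literal job of each variable moves, and the switch can move only if the literals whose jobs moved satisfy every clause.

Suppose that the formula is unsatisfiable. Then the switch never moves. So the restriction of any path from $\sigma$ to the jobs of the chain leads, by profitable deviations, from $\sigma_0$ to a Nash equilibrium of $\mathcal G_K(1)$. By Theorem 8 the path has length at least $3^K$.

Suppose that the formula has a satisfying assignment. Move the jobs of the true literals, then the jobs of all their occurrences, then the clause jobs, and finally the switch. These are at most $K$ profitable moves. Afterwards no new job can improve. By the last claim of Theorem 8 no job of the chain can either.

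After applying Lemma 1 the number $n$ of jobs satisfies $46K+7\le n\le51K+7$, which gives the two bounds. All weights have $O(K)$ bits, so the reduction takes polynomial time. ∎

## 7 Conclusions

We showed that weights and restrictions together destroy short improvement paths, although each is harmless alone. This happens already on identical machines with two choices per job, and forming coalitions does not help. In our games an equilibrium is easy to compute, yet every selfish route to it is exponentially long. In particular, no rule for selecting improving single-job moves makes this form of local search polynomial.

Restrictions are essential to our construction. In Example 2 a light job displaces a heavy one. When all machines are available to all jobs and differ only in speed, a best response never makes a heavier job on the selected machine dissatisfied. We expect the answer in that setting to be different.

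**Conjecture 1.** *On machines with different speeds and without restrictions, an improvement path of polynomial length starts at every joint strategy.*

It is also natural to ask whether, under restricted assignment, computing an equilibrium that is *reachable* from a given joint strategy is PSPACE-hard.

## Appendix

*Proof of Lemma 3.* A move is profitable for a job exactly when the new load of its target is smaller than the old load of its source. Fix a link of scale $w$.

The jobs other than $u$ and $g$ that can use $I$ weigh at most $3w$ in total. So the load of $I$ is $8w(3g-u-1)+\varepsilon$, where $0\le\varepsilon\le3w$. It lies in $[8w,19w]$ if $g=1$ and in $[-16w,-5w]$ if $g=0$.

For a link of stage $k\ge1$ put $\delta(f)=6+\varphi/2-\varphi f$. By (1) we have $\delta(1)<0<\delta(0)$ and $|\delta(f)|<w/4$. The remaining relevant loads are as follows.

| machine | load |
|---|---|
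| $A$ | $3-\varphi/2+4(1-s)+2e+\varphi f$ |
| $V$ | $w(m-c)+\delta(f)$ |
| $H$ | $w(d-m)$ |
| $X$ | $\varphi x-\varphi/2+4(N+s)$ |

We now compare, for each job, its costs on its two machines. In each case the rule is obtained by priming the bits that determine the load of the target.

**Job $u$.** Without $u$, the load of $P$ is at least $32w$ if $r=1$ and at most $-32w$ if $r=0$. So on $P$ the job pays at least $40w$ or at most $-24w$, respectively. On $I$ it pays between $-16w$ and $19w$. Thus $P$ is cheaper if $r=0$ and more expensive if $r=1$.

**Job $g$.** It pays $12w$ on $Z$. On $I$ it pays at most $11w$ if $u=1$ and at least $16w$ if $u=0$.

**Jobs $e,d,p$, and $c$ in the short link.** The loads of their second machines are bounded in absolute value by $\varphi/2+9$, $w$, $\frac{13}{8}\pi_{k-1}$ and $44$, respectively. Each of these is at most $2w$. So $I$ is cheaper if $g=0$ and more expensive if $g=1$.

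**Job $s$.** It pays $7-\varphi/2+2e+\varphi f$ on $A$ and $\varphi x-\varphi/2+4N+4$ on $X$. The difference is $\varphi(f-x)+2e+3-4N$.

**Job $f$.** It pays $w(m-c)+6+\varphi/2$ on $V$ and $7+\varphi/2-4s+2e$ on $A$. The difference is $w(m-c)+(4s-2e-1)$. The bracket is $1$ or $3$ if $s=1$, and $-1$ or $-3$ if $s=0$. So the difference is positive if $\operatorname{maj}(m,1-c,s)=1$ and negative otherwise.

**Job $m$.** It pays $wd$ on $H$ and $w(1-c)+\delta(f)$ on $V$. The difference $w(d+c-1)-\delta(f)$ is positive if $\operatorname{maj}(d,c,f)=1$ and negative otherwise.

**Job $c$, for $k\ge1$.** It pays $wm+\delta(f)$ on $V$. The other jobs that can use $B$ are either the job $u$ of the next link, of weight $w/8$, or at most three jobs of weight $4$. So on $B$ it pays between $w/2$ and $5w/8$. Thus $B$ is cheaper if $m=1$ and more expensive if $m=0$. ∎
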